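\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Data processing for divergences of log concave functions\\ and convex bodies
\footnote{Keywords: divergence, affine surface area, heat flow, Steiner symmetrization. 2020 Mathematics Subject Classification: 52A40, 52A41, 94A17.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all $f$-divergences of even log concave functions that increase under marginals or along the heat flow. In dimension at least two they are given by $f(t)=ct+F(\ln t)$, with $c\geq 0$ and $F$ concave and nondecreasing. In every dimension, the functional $L_\lambda$-affine surface area is monotone along the heat flow exactly when $\lambda\leq 0$ or $\lambda=1$. We also determine all $f$-divergences of convex bodies that increase under Steiner symmetrization. In particular, symmetrization can decrease the $L_p$-affine surface area of a symmetric body for every $1<p<\infty$.
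\end{abstract}

\section{Introduction}

Affine isoperimetric inequalities are often proved by moving a convex body towards an ellipsoid, or a function towards a Gaussian, in such a way that an invariant changes monotonically. Steiner symmetrization increases the affine surface area of a convex body (see \cite{Hug}) and the polar volume of a symmetric one \cite{Ball,MP}. On the functional side, Nakamura and Tsuji \cite{NT} showed that the volume product of an even function increases along the heat flow. Cordero-Erausquin, Gozlan, Nakamura and Tsuji \cite{CGNT} gave a direct proof of this fact and proposed to study other affine isoperimetric inequalities in the same way.

The natural family in which to do so is that of the $f$-divergences, defined for convex bodies by Werner \cite{We} and for functions by Caglar and Werner \cite{CW}. For a log concave function $\varphi=e^{-\psi}$ on $\R^n$ and $f:(0,\infty)\to\R$, put
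\begin{equation}\label{def}
r_\varphi=(2\pi)^{-n}\,e^{2\psi-\langle x,\nabla\psi\rangle}\det(\Hess\psi),
\qquad D_f(\varphi)=\int_{\R^n}f(r_\varphi)\,\varphi\,dx .
\end{equation}
We have inserted the factor $(2\pi)^{-n}$ so that $r_\varphi\equiv1$ for centered Gaussian densities. The choice $f(t)=t$ leads to the volume product and $f(t)=\ln t$ to the reverse log Sobolev inequality of \cite{AKSW}. Powers give the $L_\lambda$-affine surface areas of \cite{CFGLSW},
$$
as_\lambda(\varphi)=(2\pi)^{n\lambda}\int_{\R^n} r_\varphi^\lambda\,\varphi\,dx .
$$
By \cite{CW}, Gaussians maximize $D_f$ among centered log concave densities for {\em every} concave increasing $f$. Moreover, the basic property of $f$-divergence in information theory is the data processing inequality \cite{Cs}: for {\em every} concave $f$, it increases when variables are discarded or noise is added. Both facts suggest that $D_f$ should increase under marginals and along the heat flow whenever $f$ is concave and increasing.

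Here we show that this is false, and we find the exact condition on $f$. Let $\cC_n$ be the class of functions $e^{-\psi}$ with $\psi\in C^2(\R^n)$ and $aI\leq\Hess\psi\leq bI$ for some $a,b>0$. Let $\gamma_t$ be the centered Gaussian density with covariance $2tI$.

\begin{theo}\label{main}
Let $n\geq2$ and let $f:(0,\infty)\to\R$ be continuous. The following are equivalent.

(i) $D_f(\varphi)\geq D_f(\Phi)$ whenever $k\geq 1$, $\Phi\in\cC_{n+k}$ is even and $\varphi(x)=\int_{\R^k}\Phi(x,y)\,dy$.

(ii) $D_f(\varphi*\gamma_t)\geq D_f(\varphi)$ for all even $\varphi\in\cC_n$ and all $t>0$.

(iii) $f(t)=ct+F(\ln t)$, where $c\geq0$ and $F:\R\to\R$ is concave and nondecreasing.

\noindent
If the word ``even'' is removed from (i) and (ii), the equivalence holds with $c=0$ in (iii).
\end{theo}

The decreasing divergences are obtained by replacing $f$ with $-f$. For powers the answer is the same on the line.

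\begin{cor}\label{powers}
Let $n\geq1$ and $\lambda\in\R$. Along the heat flow of even functions in $\cC_n$, $as_\lambda$ is nonincreasing if $\lambda\leq0$ and nondecreasing if $\lambda=1$. For every other $\lambda$, it increases initially for some functions and decreases initially for others.
\end{cor}

So the theorem of Nakamura and Tsuji, which is the case $\lambda=1$, is isolated. For $0<\lambda<1$ Gaussians are maximizers, and yet adding Gaussian noise can lower $as_\lambda$.

That (iii) is sufficient rests on two inequalities for marginals. We write $\varphi^\circ(\xi)=\inf_x e^{-\langle x,\xi\rangle}/\varphi(x)$ for the dual function.

\begin{theo}\label{marg}
Let $\Phi\in\cC_{n+k}$ and $\varphi(x)=\int_{\R^k}\Phi(x,y)\,dy$. Then $\varphi\in\cC_n$, and for every $x\in\R^n$
\begin{equation}\label{pointwise}
\varphi(x)\ln r_\varphi(x)\geq\int_{\R^k}\Phi(x,y)\ln r_\Phi(x,y)\,dy .
\end{equation}
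If $\Phi$ is even, then also
\begin{equation}\label{polar}
\int_{\R^n}\varphi^\circ\geq(2\pi)^{-k}\int_{\R^{n+k}}\Phi^\circ .
\end{equation}
Equality holds in both for centered Gaussians.
\end{theo}

The proof of Theorem \ref{marg}, in Section \ref{S2}, is a short combination of known tools. Our main contribution is the necessity of (iii), proved in Section \ref{S3}. We test monotonicity on potentials with a smoothed edge away from the origin. Across the edge, $r_\varphi$ can take two arbitrary values $s$ and $t$, and this forces the nonlocal condition $f'(s)\geq f'(t)+tf''(t)$. Section \ref{S4} treats powers and the logarithm, and derives sharp convolution inequalities.

In Section \ref{S5} we apply the same idea to convex bodies. Let $K\subset\R^n$ be of class $C^2_+$ with $0$ in its interior. Let $\kappa_K$, $N_K$ and $\mu_K$ be its Gauss curvature, outer unit normal and surface measure. Its $f$-divergence \cite{We} is
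$$
D_f(K)=\int_{\partial K}f\left(\frac{\kappa_K}{\langle x,N_K\rangle^{n+1}}\right)\langle x,N_K\rangle\,d\mu_K .
$$
This family contains the valuations classified by Ludwig and Reitzner \cite{LR}. For $f(t)=t^{p/(n+p)}$ it is the $L_p$-affine surface area $as_p(K)$ \cite{Lu}, and for $f(t)=t$ it is $n|K^\circ|$. Ye \cite{Ye} proved that Steiner symmetrization increases $D_f$ when $f(t^{n+1})$ is concave and increasing. Among positive $p$, this covers $p\leq1$, while $p=\infty$ is the case of the polar volume. We show that sums of these two known examples are the only ones.

\begin{theo}\label{bodies}
Let $n\geq2$, let $f:(0,\infty)\to\R$ be continuous and let $S$ be Steiner symmetrization about $e_n^\perp$. Then $D_f(SK)\geq D_f(K)$ for all origin symmetric $K$, with $K$ and $SK$ of class $C^2_+$, if and only if
$$
f(t)=ct+F\big(t^{\frac1{n+1}}\big),
$$
where $c\geq0$ and $F:(0,\infty)\to\R$ is concave and nondecreasing. Without the symmetry assumption on $K$, the same holds with $c=0$.

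In particular, for every $1<p<\infty$ there is an origin symmetric $K$ with $as_p(SK)<as_p(K)$.
\end{theo}

In (i) and (ii) of Theorem \ref{main}, an inequality is required only when both of its integrals converge absolutely. For $f$ as in (iii), the integrals always exist in $[-\infty,\infty)$ and no restriction is needed.

\section{$f$-divergence and marginals.}\label{S2}

\subsection{Background on $f$-divergence.}

The following properties are immediate from (\ref{def}). If $A$ is invertible and $\tilde\varphi(x)=|\det A|\,\varphi(Ax)$, then $r_{\tilde\varphi}(x)=r_\varphi(Ax)$, and so $D_f(\tilde\varphi)=D_f(\varphi)$. If $\Phi(x,y)=\varphi(x)\eta(y)$, then $r_\Phi(x,y)=r_\varphi(x)r_\eta(y)$. For $a>0$,
\begin{equation}\label{scale}
D_{f(a\,\cdot)}(\varphi)=\sqrt a\;D_f\big(\varphi/\sqrt a\big).
\end{equation}
With $f^*(t)=tf(1/t)$, the duality formula of \cite{CW} reads in our normalization
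\begin{equation}\label{dual}
D_f(\varphi^\circ)=(2\pi)^{-n}\int f^*\big((2\pi)^{2n}r_\varphi\big)\,\varphi\,dx .
\end{equation}
In particular,
\begin{equation}\label{mass}
\int r_\varphi\,\varphi\,dx=(2\pi)^{-n}\int\varphi^\circ .
\end{equation}

Besides the Pr\'ekopa--Leindler inequality, we use three known inequalities. Let $\eta=e^{-V}\in\cC_k$ be a probability density. The Brascamp--Lieb inequality \cite{BL} states that, for $C^1$ functions $u\in L^2(\eta)$,
\begin{equation}\label{BL}
\operatorname{Var}_\eta(u)\leq\int\langle(\Hess V)^{-1}\nabla u,\nabla u\rangle\,\eta .
\end{equation}
The reverse log Sobolev inequality \cite{AKSW,CFGLSW} states that $\int\eta\ln\det(\Hess V)\leq2\int\eta\ln\eta+k\ln(2\pi e)$. Since $\int\langle y,\nabla V\rangle\eta=k$, this is the same as
\begin{equation}\label{rLS}
\int\eta\,\ln r_\eta\leq0 .
\end{equation}
Finally, the functional Blaschke--Santal\'o inequality \cite{Ball,AKM} states that, for even log concave $h$ on $\R^k$ with $0<\int h<\infty$,
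\begin{equation}\label{BS}
\int h\int h^\circ\leq(2\pi)^k .
\end{equation}

\subsection{Marginals of log concave functions.}

The first half of the next proof starts from the proof of Pr\'ekopa's theorem in \cite{BL}. The second half adapts the symmetrization argument of \cite{Ball,MP}, which was carried over to functions in \cite{AKM}.

\begin{proof}[Proof of Theorem \ref{marg}]
Write $\Phi=e^{-\Psi}$ and $\varphi=e^{-\psi}$. Fix $x$ and let $\E$ denote expectation with respect to the density $\eta=\Phi(x,\cdot)/\varphi(x)\in\cC_k$. Let
$M=\Psi_{xx}-\Psi_{xy}\Psi_{yy}^{-1}\Psi_{yx}$.
Differentiation under the integral and (\ref{BL}) give $\nabla\psi=\E\nabla_x\Psi$ and
\begin{equation}\label{schur}
\E\Psi_{xx}\ \geq\ \Hess\psi=\E\Psi_{xx}-\operatorname{Cov}_\eta(\nabla_x\Psi)\ \geq\ \E M .
\end{equation}
Hence $\varphi\in\cC_n$. As $\det(\Hess\Psi)=\det M\det\Psi_{yy}$ and $-\ln\eta=\Psi-\psi(x)$,
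$$
\ln r_\Phi-\ln r_\eta=\ln\det M+2\psi(x)-\langle x,\nabla_x\Psi\rangle-n\ln(2\pi).
$$
By (\ref{schur}) and the concavity of $\ln\det$, the expectation of the right hand side is at most $\ln r_\varphi(x)$. By (\ref{rLS}), $\E\ln r_\eta\leq0$. This proves (\ref{pointwise}).

Now let $\Phi$ be even. Define the log concave functions
\begin{align*}
h(x,y)&=\sup_{v\in\R^k}\sqrt{\Phi(x,v+y)\,\Phi(x,v-y)},\\
g(\xi,\zeta)&=\sup_{\tau\in\R^n}\sqrt{\Phi^\circ(\xi+\tau,\zeta)\,\Phi^\circ(\xi-\tau,-\zeta)} .
\end{align*}
Pairing the first factors with each other, and likewise the second ones, we get
$h(x,y)\,g(\xi,\zeta)\leq e^{-\langle x,\xi\rangle-\langle y,\zeta\rangle}$.
The function $h(x,\cdot)$ is even and has Gaussian decay. By the Pr\'ekopa--Leindler inequality, $\int h(x,y)\,dy\geq\varphi(x)$. So (\ref{BS}) yields
$$
\varphi(x)\int g(\xi,\zeta)\,d\zeta\leq(2\pi)^ke^{-\langle x,\xi\rangle}
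$$
for all $x$, that is, $\int g(\xi,\zeta)\,d\zeta\leq(2\pi)^k\varphi^\circ(\xi)$. The function $m(\zeta)=\int\Phi^\circ(\xi,\zeta)\,d\xi$ is even. By the Pr\'ekopa--Leindler inequality again,
$$
\int g(\xi,\zeta)\,d\xi\geq\sqrt{m(\zeta)m(-\zeta)}=m(\zeta).
$$
Integrating the last two estimates gives (\ref{polar}). For centered Gaussians, $r_\Phi$ and $r_\varphi$ are equal to the same constant, which gives equality in (\ref{pointwise}) and, by (\ref{mass}), in (\ref{polar}).
\end{proof}

\begin{proof}[Proof of (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii) in Theorem \ref{main}]
If $F$ is concave and nondecreasing, (\ref{pointwise}) and Jensen's inequality give
$$
F(\ln r_\varphi(x))\geq F(\E\ln r_\Phi)\geq\E\,F(\ln r_\Phi).
$$
We multiply by $\varphi(x)$ and integrate. This is (i) for $f(t)=F(\ln t)$, and no symmetry was used. For $f(t)=t$, (i) follows from (\ref{polar}) and (\ref{mass}).

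For $\varphi,\eta\in\cC_n$, the convolution $\varphi*\eta$ is the marginal of $\Phi(x,y)=\varphi(x-y)\eta(y)$, and
\begin{equation}\label{conv}
D_f(\Phi)=\iint f\big(r_\varphi(x)\,r_\eta(y)\big)\,\varphi(x)\,\eta(y)\,dx\,dy .
\end{equation}
For $\eta=\gamma_t$ this equals $D_f(\varphi)$. So (i) implies (ii). Both implications also hold for $n=1$.
\end{proof}

\section{$f$-divergence and heat flow.}\label{S3}

\subsection{The derivative along the flow.}

Let $\cT_n$ consist of those $e^{-q-g}\in\cC_n$ for which $q$ is a positive definite quadratic form, and $g$ and $\langle x,\nabla g\rangle$ are smooth and bounded together with all their derivatives. For $\varphi\in\cT_n$, the function $\ln r_\varphi$ and all its derivatives are bounded. So $D_f(\varphi)$ is finite for every continuous $f$.

Let $\Sigma$ be positive definite, and let $\varphi_t$ be the convolution of $\varphi\in\cT_n$ with the centered Gaussian density of covariance $2t\Sigma$. Completing the square shows that $\varphi_t(x)$ is a centered Gaussian function times $\E\,e^{-g(A_tx+Z_t)}$. Here $A_t$ is a matrix and $Z_t$ a centered Gaussian vector, both continuous in $t$, with $A_0=I$ and $Z_0=0$. Writing $A_tx=(A_tx+Z_t)-Z_t$, we see that $\langle x,\nabla\rangle$ applied to this expectation is bounded with all its derivatives. By (\ref{schur}), $\Hess(-\ln\varphi_t)\geq(a^{-1}I+2t\Sigma)^{-1}$ if $\Hess(-\ln\varphi)\geq aI$. Therefore $\varphi_t\in\cT_n$, with bounds that are uniform for $0\leq t\leq1$. This justifies the differentiations under the integral and the integrations by parts below.

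For smooth $f$ we put
$$
\alpha(t)=f'(t),\qquad\beta(t)=f'(t)+tf''(t).
$$

\begin{lem}\label{deriv}
Let $f$ be smooth, $\varphi=e^{-\psi}\in\cT_n$ and $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$. Write $H=\Hess\psi$, $r=r_\varphi$ and $w=\ln r$. Then the derivative of $D_f(\varphi_t)$ at $t=0$ is $\sum_j\sigma_jI_j(\varphi)$, where
$$
I_j(\varphi)=\int\Big[\alpha(r)\,\tr\big((H^{-1}\partial_jH)^2\big)-\beta(r)\,(\partial_jw)^2\Big]\,r\varphi\,dx .
$$
\end{lem}

\begin{proof}
The derivative is linear in $\dot\varphi=\sum\sigma_j\partial_j^2\varphi$. We compute the contribution of $\dot\varphi=\partial^2\varphi$, where $\partial=\partial_j$. Then $\dot\psi=\partial^2\psi-(\partial\psi)^2$. Put $\ell=\ln\det H$, $m=2\psi-\langle x,\nabla\psi\rangle$ and $T=\tr((H^{-1}\partial H)^2)$. Since $\nabla\partial\psi=He_j$,
$$
\dot\ell=\tr(H^{-1}\partial^2H)-2\,\partial\psi\,\partial\ell-2\,\partial^2\psi
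=\partial^2\ell+T-2\,\partial\psi\,\partial\ell-2\,\partial^2\psi .
$$
Since $\partial m=\partial\psi-\langle x,\nabla\partial\psi\rangle$ and $\partial^2m=-\langle x,\nabla\partial^2\psi\rangle$,
$$
\dot m=\partial^2m-2\,\partial\psi\,\partial m+2\,\partial^2\psi .
$$
Adding, $\dot w=\partial^2w-2\,\partial\psi\,\partial w+T$. Let $G(w)=f(e^w)$. Integration by parts gives
$$
\int G(w)\,\partial^2\varphi=\int\partial^2(G(w))\,\varphi
=\int G'(w)\,\partial\psi\,\partial w\;\varphi .
$$
Therefore
$$
\frac d{dt}\int G(w)\varphi=\int\big[G'(w)(\partial^2w+T)-\partial^2(G(w))\big]\varphi
=\int\big[G'(w)\,T-G''(w)(\partial w)^2\big]\varphi .
$$
It remains to note that $G'(w)=r\alpha(r)$ and $G''(w)=r\beta(r)$.
\end{proof}

\subsection{Linearization.}

Fix $n\geq2$. We call a continuous function $f$ {\em admissible} if (ii) holds for all even $\varphi\in\cT_n$. The admissible functions form a convex cone that is closed under locally uniform limits. By (\ref{scale}), it is invariant under $f\mapsto f(a\,\cdot)$.

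\begin{lem}\label{lin}
Let $f$ be smooth and admissible. Let $\chi:\R\to\R$ be smooth and even, with $\chi''>0$ and $\chi'(z)=z$ for large $|z|$. Let $a>0$ and $r=a\,\chi''e^{2\chi-z\chi'}$. Then for all odd $u\in C_c^\infty(\R)$,
\begin{equation}\label{form}
\int_\R\left[\alpha(r)\Big(\frac{u''}{\chi''}\Big)^2-\beta(r)\Big(\frac{u''}{\chi''}-zu'+u\Big)^2\right]r\,e^{-\chi}\,dz\geq0 .
\end{equation}
If (ii) holds without the evenness assumption, then (\ref{form}) holds for all $u\in C_c^\infty(\R)$.
\end{lem}

\begin{proof}
By linear invariance, $D_f(\varphi_t)\geq D_f(\varphi)$ for every $\Sigma$. We take $\sigma_1=1$ in Lemma \ref{deriv} and let the other $\sigma_j$ tend to $0$. This shows that $I_1(\varphi)\geq0$ for all even $\varphi\in\cT_n$.

Write $z=x_2$. For odd $\theta\in C_c^\infty(\R)$, let
$$
\psi(x)=C+\chi(z)+\frac12\sum_{i\neq2}x_i^2+\eps\,\theta(x_1)\,u(z).
$$
For small $\eps$, $e^{-\psi}\in\cT_n$, and it is even if $u$ is odd. We choose $C$ so that $r_{e^{-\psi}}(x)=r(z)$ at $\eps=0$. Uniformly in $x$,
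\begin{align*}
\tr\big((H^{-1}\partial_1H)^2\big)&=\eps^2\Big[\Big(\frac{\theta'u''}{\chi''}\Big)^2+\frac{2(\theta''u')^2}{\chi''}+(\theta'''u)^2\Big]+O(\eps^3),\\
\partial_1w&=\eps\Big[\theta'\Big(\frac{u''}{\chi''}-zu'+u\Big)+(\theta'''-x_1\theta'')\,u\Big]+O(\eps^2).
\end{align*}
We divide $I_1\geq0$ by $\eps^2$ and let $\eps\to0$. Then we take $\theta(x_1)=R\,\theta_0(x_1/R)$, where $\theta_0(x_1)=x_1$ near $0$, and let $R\to\infty$. The functions $\theta'$, $\theta''$, $\theta'''$ and $x_1\theta''$ stay bounded and tend to $1,0,0$ and $0$. Dominated convergence gives (\ref{form}).
\end{proof}

Next we let $\chi$ develop an edge at $z=\pm1$.

\begin{lem}\label{edge}
Let $f$ be smooth and admissible. Then $\alpha(s)\geq\beta(t)$ for all $s,t>0$.
\end{lem}

\begin{proof}
We claim that for every smooth $\rho:\R\to(0,\infty)$ and every $p\in C_c^\infty(\R)$,
\begin{equation}\label{model}
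Q(\rho,p)=\int_\R\big[\alpha(\rho)\,p'^2-\beta(\rho)\,(p'-p)^2\big]e^{-y}\,dy\geq0 .
\end{equation}

Assume first that $p$ is supported in an interval $(1,L)$ and that
\begin{equation}\label{zero}
\int\frac{p(y)\,e^{-y}}{\rho(y)}\,dy=0 .
\end{equation}
For small $\delta>0$ put
$$
z(y)=1+\delta\int_1^y\frac{e^{-v}}{\rho(v)}\,dv,\qquad1\leq y\leq L .
$$
Extend $z$ to an odd smooth function on $\R$ with $z'>0$ and $z(y)=y$ for large $|y|$. Let $\chi'$ be its inverse, with $\chi(1)=0$, and let $a=\delta$. Define $u(z(y))=\int_1^yp(v)z'(v)\,dv$ for $1\leq y\leq L$. Put $u=0$ elsewhere on $[0,\infty)$ and extend $u$ to an odd function. By (\ref{zero}), $u\in C_c^\infty(\R)$. At the point $z(y)$,
$$
u'=p,\qquad\frac{u''}{\chi''}=p',\qquad r=\rho\,e^{2\chi+(1-z)y},\qquad r\,e^{-\chi}\,dz=\delta\,e^{\chi-zy}\,dy .
$$
Moreover $z-1$, $\chi$ and $u$ are $O(\delta)$ for $1\leq y\leq L$. We divide (\ref{form}) by $2\delta$, let $\delta\to0$, and obtain (\ref{model}).

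Now let $p$ be arbitrary. Translating both $\rho$ and $p$ multiplies $Q$ by a positive factor, so we may assume that $p$ is supported in some interval $(1,L)$. Changing $\rho$ off the support of $p$, we may assume that $\rho$ has period $L$. Then $\tilde p=p-e^Lp(\cdot-L)$ satisfies (\ref{zero}), and $Q(\rho,\tilde p)=(1+e^L)\,Q(\rho,p)$. The claim follows.

By dominated convergence, (\ref{model}) remains true for the step function with $\rho=s$ on $(-\infty,0)$ and $\rho=t$ on $(0,\infty)$. By truncation and smoothing, it then holds for all Lipschitz $p$ with $\int(p^2+p'^2)e^{-y}dy<\infty$. We take $p(y)=\min(e^y,1)$. Then $p'=p$ for $y<0$ and $p'=0$ for $y>0$, and so
\[
0\leq Q(\rho,p)=\alpha(s)\int_{-\infty}^0e^y\,dy-\beta(t)\int_0^\infty e^{-y}\,dy=\alpha(s)-\beta(t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (ii) $\Rightarrow$ (iii) in Theorem \ref{main}]
Assume first that $f$ is smooth. By Lemma \ref{edge}, $c=\inf\alpha$ is finite and $\beta\leq c\leq\alpha$. Put $F(w)=f(e^w)-ce^w$. With $t=e^w$,
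$$
F'(w)=t\,(\alpha(t)-c)\geq0,\qquad F''(w)=t\,(\beta(t)-c)\leq0 .
$$
So $F$ is concave and nondecreasing.

It remains to find the sign of $c$. Since $F(w)=O(w)$ as $w\to\infty$, the functions $f(at)/a$ tend to $ct$ locally uniformly as $a\to\infty$. Hence $t\mapsto ct$ is admissible. We apply (\ref{form}) to this function, with $\chi(z)=z^2/2$, and integrate by parts:
$$
0\leq c\int\big[u''^2-(u''-zu'+u)^2\big]e^{-z^2/2}\,dz=c\int(u'^2-u^2)\,e^{-z^2/2}\,dz .
$$
The last integral is positive for a rapidly oscillating odd $u$, so $c\geq0$. Without the evenness assumption, we may also take for $u$ a wide cutoff of the constant $1$. Then the integral is negative, so $c=0$.

Now let $f$ be continuous. Let $f_j(t)=\int f(te^v)\,\omega_j(v)\,dv$, where the $\omega_j\geq0$ form a smooth, compactly supported approximate identity. The $f_j$ are smooth and admissible, and they tend to $f$. Thus $f_j(t)=c_jt+F_j(\ln t)$ as in (iii), with all $c_j=0$ in the case without symmetry. Both summands are nondecreasing, so $0\leq c_j\leq f_j(2)-f_j(1)$. Along a subsequence, $c_j\to c\geq0$. Then $F_j$ tends to $f(e^w)-ce^w$, which is therefore concave and nondecreasing.
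\end{proof}

\section{Applications to special functions.}\label{S4}

For $\lambda<0$, the function $w\mapsto-e^{\lambda w}$ is concave and increasing. So (i) of Theorem \ref{main} holds for $-t^\lambda$, for $\ln t$ and, under symmetry, for $t$. Together with (\ref{conv}) this gives convolution inequalities in which the noise need not be Gaussian. For a probability density $\varphi$, let $\Delta(\varphi)=-\int\varphi\ln r_\varphi$ be the deficit in the reverse log Sobolev inequality (\ref{rLS}).

\begin{cor}\label{young}
Let $n\geq1$ and $\varphi,\eta\in\cC_n$.

(i) For $\lambda\leq0$, \ $as_\lambda(\varphi*\eta)\leq(2\pi)^{-n\lambda}\,as_\lambda(\varphi)\,as_\lambda(\eta)$.

(ii) If $\varphi$ and $\eta$ are probability densities, then $\Delta(\varphi*\eta)\leq\Delta(\varphi)+\Delta(\eta)$.

(iii) If $\varphi$ and $\eta$ are even, then $\int(\varphi*\eta)^\circ\geq(2\pi)^{-n}\int\varphi^\circ\int\eta^\circ$.

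\noindent
Equality holds in all three if $\varphi$ and $\eta$ are centered Gaussians.
\end{cor}

For $\eta=\gamma_t$, (iii) recovers the monotonicity of \cite{NT} on $\cC_n$.

\begin{proof}[Proof of Corollary \ref{powers}]
The cases $\lambda\leq0$ and $\lambda=1$ follow from Corollary \ref{young}. Let $f(t)=t^\lambda$ with $\lambda>0$, $\lambda\neq1$. We show that $I_1$ takes both signs on even functions in $\cT_1$. Products with Gaussian densities then give examples in every dimension.

Let $q=\xi^2$, where $\xi\geq0$ is smooth on $\R$ and positive exactly on $(1,L)$. Let $\omega$ be a smooth probability density supported in $(L,L+1)$. For $M\geq1$ define an odd function $z$ by
$$
z'(y)=\frac1{1+Mq(y)}+\omega(y)\int_1^L\frac{Mq}{1+Mq},\qquad y\geq0 .
$$
Then $z(y)=y$ for $0\leq y\leq1$ and for $y\geq L+1$. Let $\psi'$ be the inverse of $z$, with $\psi(1)=0$, and put $p=1/z'$. Then $e^{-\psi}\in\cT_1$ is even. At $z(y)$ we have $\psi''=p$ and $\psi'''/\psi''=p'$, so that
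$$
I_1(e^{-\psi})=\frac{2\lambda}{(2\pi)^\lambda}\int_1^{L+1}\big[p'^2-\lambda\,(p'-zp+y)^2\big]\,p^{\lambda-1}e^{(2\lambda-1)\psi-\lambda zy}\,dy .
$$
Let $M\to\infty$. The integral over $[L,L+1]$ stays bounded. On $[1,L]$ we have $p=1+Mq$, $z\to1$ and $\psi\to0$, and $q^{\lambda-1}q'^2=4\xi^{2\lambda}\xi'^2$ is bounded. By dominated convergence, $M^{-1-\lambda}I_1$ tends to a positive multiple of
$$
\int_1^L\big[q'^2-\lambda(q'-q)^2\big]q^{\lambda-1}e^{-\lambda y}dy
=(1-\lambda)\int_1^L\big[q'^2-\mu\,q^2\big]q^{\lambda-1}e^{-\lambda y}dy ,
$$
where $\mu=\lambda/(1+\lambda)$ and we have integrated by parts. The last integral is positive if $q$ oscillates rapidly. On the other hand, let $q=e^{\mu y}$ on $[2,L-1]$, multiplied at both ends by cutoffs of fixed shape. Then the integral is $(\mu^2-\mu)L+O(1)$, which is negative for large $L$.
\end{proof}

Theorem \ref{main} also singles out the two factors of the volume product among all divergences.

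\begin{cor}
Let $n\geq2$ and let $f$ be continuous. Both $D_f(\varphi*\gamma_t)$ and $D_f\big((\varphi*\gamma_t)^\circ\big)$ are nondecreasing in $t\geq 0$ for all even $\varphi\in\cC_n$ if and only if $D_f(\varphi)=c_0\int\varphi+c_1\int\varphi^\circ$ with $c_0,c_1\geq0$.
\end{cor}

\begin{proof}
By (\ref{dual}) and Theorem \ref{main}, the condition means that both $f$ and $f^*$ satisfy (iii). This is true if $f$ is affine with nonnegative coefficients. Conversely, if $f(t)=ct+F(\ln t)$, then $f^*(t)=c+tF(-\ln t)$. If $F$ took a negative value, $f^*(t)$ would tend to $-\infty$ as $t\to\infty$, although $f^*$ is nondecreasing. So $F$ is concave and nonnegative on $\R$, hence constant.
\end{proof}

\noindent
{\bf Remark.} Two questions are not settled here. On the line we have treated powers, but we have not classified all $f$. Also, for even $\varphi$, Corollary \ref{young} (iii) does not show that the volume product of $\varphi*\varphi$ is at least that of $\varphi$.

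\section{Application to convex bodies.}\label{S5}

Let $u$ be a concave $C^2$ function on a convex domain in $\R^{n-1}$, and put
$$
\rho=u-\langle x,\nabla u\rangle,\qquad\kappa=\frac{\det(-\Hess u)}{\rho^{n+1}},\qquad J(u)=\int\rho\,f(\kappa)\,dx .
$$
If $K=\{(x,x_n):-u_2(x)\leq x_n\leq u_1(x)\}$ is of class $C^2_+$, then $D_f(K)=J(u_1)+J(u_2)$; see \cite{Ye}. The symmetral $SK$ is bounded by the graphs of $\pm(u_1+u_2)/2$.

\begin{proof}[Proof of Theorem \ref{bodies}]
{\em Sufficiency.} This part is known, and we recall Ye's argument. The function $\det(-\Hess u)^{1/(n+1)}$ is concave in $u$, and $\rho$ is linear in $u$. If $F$ is concave and nondecreasing, then $(d,\rho)\mapsto\rho F(d/\rho)$ is concave, and nondecreasing in $d$. So $J$ is concave for $f(t)=F(t^{1/(n+1)})$, and $D_f(SK)\geq D_f(K)$ for all $K$. For $f(t)=t$ and symmetric $K$, the assertion is the inequality $|(SK)^\circ|\geq|K^\circ|$ of \cite{Ball,MP}.

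\vskip 2mm
{\em Necessity.} The functions $f$ with the stated property form a convex cone that is closed under locally uniform limits. It is invariant under $f\mapsto f(a\,\cdot)$, because $D_{f(a\,\cdot)}(K)=\sqrt a\,D_f(a^{-1/(2n)}K)$. By the argument at the end of Section \ref{S3}, we may therefore assume that $f$ is smooth.

Let $K_0$ be a smooth $C^2_+$ body that is symmetric about both the origin and $e_n^\perp$, with upper boundary function $u$. Let $v$ be smooth, odd and compactly supported in the interior of the projection of $K_0$. Let $K_\eps$ be obtained by moving the vertical chord over $x$ by $\eps v(x)$. For small $\eps$, $K_\eps$ is an origin symmetric $C^2_+$ body and $SK_\eps=K_0$. Thus $J(u+\eps v)+J(u-\eps v)$ has a maximum at $\eps=0$. Put
$$
A=(\Hess u)^{-1}\Hess v,\qquad\tau=\tr A,\qquad\sigma=\frac{v-\langle x,\nabla v\rangle}{\rho}.
$$
Replacing $u$ by $u+\eps v$ multiplies $\rho$ by $1+\eps\sigma$ and $\kappa$ by $\det(I+\eps A)(1+\eps\sigma)^{-n-1}$. We differentiate twice, with $f(\delta\,\cdot)$ in place of $f$. For every $\delta>0$, with $\tilde\kappa=\delta\kappa$, this gives
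\begin{equation}\label{second}
\int\Big[\tilde\kappa f''(\tilde\kappa)\big(\tau-(n+1)\sigma\big)^2
+f'(\tilde\kappa)\big(\tau^2-\tr A^2-2n\tau\sigma+n(n+1)\sigma^2\big)\Big]\rho\,\tilde\kappa\,dx\leq0 .
\end{equation}

We claim that for all smooth $k:(0,\infty)\to(0,\infty)$ and all $q\in C_c^\infty(0,\infty)$,
\begin{equation}\label{model2}
\int_0^\infty\Big[kf''(k)\Big(q'-(n+1)\frac qs\Big)^2+nf'(k)\,\frac qs\Big((n+1)\frac qs-2q'\Big)\Big]\frac{ds}{s^n}\leq0 .
\end{equation}
Dilating the variable in both $k$ and $q$ multiplies this integral by a positive factor. As in Lemma \ref{edge}, we combine two disjoint dilates with opposite signs. So we may assume that $q$ is supported in some interval $(1,L)$ and that $\int q\,k^{-1}s^{-n-1}ds=0$.

Put $x_1(s)=1+\delta\int_1^sk(t)^{-1}t^{-n-1}dt$ for $1\leq s\leq L$, and define $U$ on $[1,x_1(L)]$ by
$$
U(1)=\frac12,\qquad U'(1)=-\frac12,\qquad U''(x_1(s))=-\frac{s^{n+1}k(s)}{\delta\,x_1(s)} .
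$$
Then $U-x_1U'=s$ and $U=\frac12+O(\delta)$. Extend $U$ to a smooth even function on $\R$ with $\sup U''<0$. Write $x=(x_1,x')$ with $x'\in\R^{n-2}$; for $n=2$ the variable $x'$ is absent. Let $\vartheta$ be smooth, even and convex, with $\vartheta''(0)>0$ and $\vartheta(t)=|t|$ for $|t|\geq\frac18$. Let
$$
K_0=\big\{(x,x_n):\ \vartheta(x_n)\leq U(x_1)-\tfrac12\|x'\|^2\big\}.
$$
The Hessian of the defining function can degenerate only in the direction $e_n$. That direction is tangent to $\partial K_0$ only where $x_n=0$, and there $\vartheta''>0$. So $K_0$ is of class $C^2_+$. For small $\delta$, its upper boundary function is $u=U(x_1)-\frac12\|x'\|^2$ on the set where $1\leq x_1\leq x_1(L)$ and $\|x'\|\leq\frac12$.

Let $v(x)=V(x_1)\zeta(x')$. Here $\zeta$ is smooth, even and supported in $\|x'\|\leq\frac12$. The function $V$ is odd, vanishes on $[0,\infty)$ outside $[1,x_1(L)]$, and satisfies $V'(x_1(s))=-q(s)$. This is possible by our assumption on $q$, and $V=O(\delta)$. We have $A_{11}=x_1q'\zeta$. The other entries of the first column of $A$ are bounded, and all remaining entries are $O(\delta)$. Also $\rho=s+\frac12\|x'\|^2$. Hence, uniformly as $\delta\to0$,
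$$
\tau\to q'\zeta,\quad\tau^2-\tr A^2\to0,\quad\sigma\to\frac{q\zeta}\rho,\quad
\tilde\kappa\to k\,\frac{s^{n+1}}{\rho^{n+1}},\quad\frac{\rho\,\tilde\kappa}\delta\,\frac{dx_1}{ds}\to\frac1{\rho^{n}} .
$$
We divide (\ref{second}) by $2\delta$ and let $\delta\to0$. Then we let $\zeta^2dx'$ tend to the point mass at $0$. This proves (\ref{model2}).

By approximation, (\ref{model2}) also holds for $q(s)=\min(s^{n+1},1)$, with $k=a$ on $(0,1)$ and $k=b$ on $(1,\infty)$. The first interval contributes $-nf'(a)$ and the second $(n+1)bf''(b)+nf'(b)$. Therefore
$$
f'(b)+\frac{n+1}n\,bf''(b)\leq f'(a)\qquad\text{for all }a,b>0 .
$$
So $c=\inf f'$ is finite, and $g(t)=f(t)-ct$ satisfies $g'\geq0$ and $\big(t^{n/(n+1)}g'(t)\big)'\leq0$. This says that $F(t)=g(t^{n+1})$ is nondecreasing and concave.

As $a\to\infty$, $f(at)/a\to ct$ locally uniformly, and so $c\,|(SK)^\circ|\geq c\,|K^\circ|$. Take $K=K_\eps$, where $K_0$ is the Euclidean ball and $v\neq0$. Then $K$ has the volume of the ball and is not an ellipsoid. By the Blaschke--Santal\'o inequality and its equality case \cite{MP}, $|K^\circ|<|(SK)^\circ|$. Hence $c\geq0$. If symmetry is not required, we also take for $K$ a ball translated slightly along $e_n$. Then $|K^\circ|>|(SK)^\circ|$, and hence $c=0$.

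Finally, let $1<p<\infty$ and $f(t)=t^{p/(n+p)}$. In a representation as in the theorem, $c=\lim_{t\to\infty}f(t)/t=0$. Then $F(t)=t^{p(n+1)/(n+p)}$, which is not concave.
\end{proof}

\end{document}
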